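\documentclass[a4paper]{article}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage{hyperref}

\newcommand{\doc}{\mathbf{D}}
\newcommand{\dlen}{\mathbf{d}}
\newcommand{\slp}{\mathcal{S}}
\newcommand{\vars}{\mathcal{X}}
\newcommand{\sol}{\llbracket M\rrbracket(\doc)}
\newcommand{\der}[1]{\mathfrak{D}(#1)}
\newcommand{\marked}[2]{\mathfrak{m}(#1,#2)}
\newcommand{\opn}[1]{{}^{\mathsf{#1}}{\triangleright}}
\newcommand{\cls}[1]{{\triangleleft}^{\mathsf{#1}}}
\newcommand{\bigO}{\mathrm{O}}
\newcommand{\sz}{\mathsf{size}}
\newcommand{\dep}{\mathsf{depth}}
\newcommand{\mon}{\mathsf{mon}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\dflt}{\mathsf{dflt}}
\newcommand{\rest}{\mathsf{rest}}
\newcommand{\eoe}{\mathsf{EOE}}

\newtheorem{theorem}{Theorem}[section]
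\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of Spanner Enumeration\\ over SLP-Compressed Documents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a deterministic automaton with $q$ states for a regular spanner with variables $\vars$, and let $\slp$ be a straight-line program (SLP) for a document $\doc$. Schmid and Schweikardt showed that the solution set $\sol$ can be enumerated with preprocessing $\bigO(|M|+\sz(\slp)\cdot q^3)$ and delay $\bigO(\dep(\slp)\cdot|\vars|)$. We give a short, self-contained proof of this theorem. The proof yields delay $\bigO(|\vars|)$, the improvement due to Mu\~noz and Riveros, at no extra cost.

The solutions are the monomials of a polynomial that is computed by one matrix product per rule of $\slp$. They are listed by a single loop, each round of which splits one sum and outputs one new monomial. Correctness follows from the distributive law, and the delay is the cost of one round.
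\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Document spanners}~\cite{FKRV} model the extraction of relations from text. A spanner assigns to each document a set of \emph{span-tuples}, and a span-tuple selects intervals of the document for some variables from a set $\vars$. Such a tuple can be written into the document with brackets. For instance, $\mathtt{a}\,\opn{x}\,\mathtt{bb}\,\cls{x}\,\mathtt{c}$ says that $\mathsf{x}$ selects the factor $\mathtt{bb}$ of $\mathtt{abbc}$. A spanner is \emph{regular} if the bracketed documents that it allows are recognised by a finite automaton $M$. The set $\sol$ of tuples for a document $\doc$ can be much larger than $\doc$, so one wants to enumerate it with little preprocessing and a small delay between outputs. This paper concerns that task for compressed documents.

\subsection{Algorithmics on SLP-Compressed Strings}

A \emph{straight-line program} (SLP) is a context-free grammar that generates exactly one word. It can be exponentially smaller than this word, and yet many questions about the word can be answered from the grammar alone; see the survey~\cite{LohreySurvey}. The classical example is membership in a regular language, which takes one product of transition matrices per rule. Our preprocessing is this computation with polynomials as matrix entries.

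\subsection{Regular Spanner Evaluation}

On uncompressed documents, regular spanners can be enumerated with linear preprocessing and constant delay in data complexity~\cite{FRUVV,ABMN}. The compressed case was first treated by Schmid and Schweikardt. Their main theorem~\cite[Theorem~8.10]{SS} states that, for a deterministic $M$ with $q$ states and an SLP $\slp$ for $\doc$, the set $\sol$ can be enumerated with
\begin{equation}\label{eq:bounds}
\text{preprocessing } \bigO(|M|+\sz(\slp)\cdot q^3)\quad\text{and delay } \bigO(\dep(\slp)\cdot|\vars|)\,.
\end{equation}
By SLP balancing~\cite{GJL}, the depth can be made logarithmic in $|\doc|$. Their proof represents groups of solutions by trees, bounds the size of these trees, and shows that different trees yield disjoint groups. It then lists the trees by nested recursive enumerators, whose delay is analysed by induction.

The closest work to ours is that of Mu\~noz and Riveros~\cite{MR}. They simplified the presentation and obtained output-linear delay, which for spanners is $\bigO(|\vars|)$. They store the solutions in a circuit of unions, products and shifts. Their enumerator is a system of iterators that needs the circuit to have a restricted shape: following left children must lead to a leaf or a product within a bounded number of steps. The circuit is therefore built with gadgets that maintain a suitable invariant.

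Lohrey and Schmid~\cite{LS} extended output-linear delay to compressed forests, by combining Bagan's algorithm~\cite{Bagan} with a procedure that enumerates the paths of a directed acyclic graph. Two recent papers control the order of the answers. Mu\~noz~\cite{Munoz} gives direct access by means of counting matrices, in a time that is logarithmic in $|\doc|$ and depends on $q$. Lohrey~\cite{LohreyRanked} gives ranked enumeration for a fixed query by means of factorisation trees.

\subsection{Our Contribution}

We prove~\eqref{eq:bounds}, and in fact the same statement with delay $\bigO(|\vars|)$ (Theorem~\ref{thm:main}). The contribution is the proof. The improved delay is known from~\cite{MR}, and the results of~\cite{MR,LS} cover more general queries than those considered here.

Our proof relies on no earlier theorem, and it removes three ingredients of the previous ones.
\begin{itemize}
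\item There is no invariant on the shape of the circuit. We enumerate from the circuit that ordinary matrix multiplication produces, and $\slp$ need not be balanced.
\item There are no nested enumerators. One loop handles sums and products together and produces an output in every round, so the delay needs neither induction nor amortisation.
\item There are no disjointness lemmas. We count with multiplicities, and all coefficients are $0$ or $1$ by definition.
\end{itemize}

\subsection{Technical Approach}

We encode each solution as a monomial and compute a circuit for the sum of these monomials. Every subexpression has a \emph{default} monomial, obtained by taking the left operand of each sum. Suppose that the default of a product $(a+b)\rho$ has already been output. This is also the default of $a\rho$. So if we split the product into $a\rho$ and $b\rho$, the default of $b\rho$ is a new output. Now both parts have had their defaults output, and we can treat them in the same way.

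Several ingredients come from earlier work. The recurrence along the SLP is a polynomial form of the one in~\cite{SS}, and evaluating it on matrices of circuit nodes with shifts is the idea of~\cite{MR}. Treating the constant term separately corresponds to the homogenisation of circuits in~\cite{ABJM}, and answers are viewed as monomials in~\cite{Tor}. Partitioning a solution space while keeping one known solution per part goes back to Murty and Lawler~\cite{Murty,Lawler}; see~\cite{HQ} for a binary version and~\cite{ABCM} for its use in ranked enumeration on circuits. Default choices are used to enumerate walks in~\cite{AGM}, and on circuits without products our loop is essentially the path enumeration of~\cite{LS}. What we add is that the loop can be run on \emph{whole products}, which makes any further enumeration machinery unnecessary.

\subsection{Organisation}

Sections~\ref{sec:basic} to~\ref{sec:slp} contain definitions. The proof is given in full in Sections~\ref{sec:prelim} and~\ref{sec:enum}, which deal with the preprocessing and the enumeration, respectively. Section~\ref{sec:concl} has some final comments.

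\section{Basic Definitions}\label{sec:basic}

We write $[n]=\{1,\dots,n\}$. A deterministic finite automaton (DFA) $M$ has the state set $[q]$, the start state $1$ and a partial transition function. Its size $|M|$ is the number of transitions, and $i\xrightarrow{w}j$ means that the word $w$ leads from state $i$ to state $j$.

As in~\cite{SS}, we work on a RAM whose words can hold an address in the input or a position in the uncompressed document. After its preprocessing, an enumeration algorithm produces a sequence of outputs followed by the end marker $\eoe$. Its \emph{delay} is the maximum time needed to produce the next element of this sequence.\footnote{In~\cite{SS}, the first output is counted as part of the preprocessing. Our first output takes time $\bigO(|\vars|)$, which is the time for writing down one tuple.}

All polynomials have commuting indeterminates and non-negative integer coefficients. A \emph{monomial} is a product of indeterminates, and it is written down as the list of its factors. To \emph{enumerate} a polynomial means to output a sequence of monomials whose sum is that polynomial.

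\section{Document Spanners}\label{sec:spanners}

We use the model of~\cite{SS}. Let $\Sigma$ be an alphabet of constant size and $\vars$ a non-empty finite set of variables. Each $\mathsf{x}\in\vars$ has two \emph{markers} $\opn{x}$ and $\cls{x}$. A \emph{marker symbol} is a non-empty set of markers. It is stored as a list and handled through a pointer.

A \emph{span} of a document $\doc=x_1\cdots x_{\dlen}\in\Sigma^*$ is a pair $[i,j\rangle$ with $1\le i\le j\le\dlen+1$. A \emph{span-tuple} $t$ is a partial map from $\vars$ to the spans of $\doc$. It is encoded by the \emph{subword-marked word}
\[
\marked{\doc}{t}=Y_1x_1Y_2x_2\cdots Y_{\dlen}x_{\dlen}Y_{\dlen+1}\,,
\]
where $Y_p$ contains $\opn{x}$ if $t(\mathsf{x})$ starts at $p$, and $\cls{x}$ if $t(\mathsf{x})$ ends at $p$. Empty sets $Y_p$ are left out of the word. Note that the $Y_p$ are pairwise disjoint and that they determine $t$.

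A DFA $M$ over $\Sigma$ and the marker symbols \emph{represents a $(\Sigma,\vars)$-spanner} if it accepts only subword-marked words. Its \emph{solution set} on $\doc$ is
\[
\sol=\{t : M \text{ accepts } \marked{\doc}{t}\}\,.
\]

\begin{remark}\label{rem:end}
We may assume that $M$ has a single accepting state $f$ and that every accepted word ends with a letter from $\Sigma$. To achieve this, add a new letter $\#$ and a new state $f$, add a $\#$-transition from each accepting state to $f$, make $f$ the only accepting state, and replace $\doc$ by $\doc\#$. This leaves the solution set unchanged. It adds at most $q$ transitions to $M$ and two rules to an SLP for $\doc$.
\end{remark}

\section{SLP-Compressed Documents}\label{sec:slp}

An SLP $\slp$ is an acyclic context-free grammar with start symbol $S_0$ and exactly one rule for each non-terminal. Each non-terminal $A$ derives a single word $\der{A}\in\Sigma^+$, and $\slp$ is an SLP \emph{for} $\doc=\der{S_0}$. The number $\sz(\slp)$ is the total length of the rules, and $\dep(\slp)\ge1$ is the height of the derivation tree.

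As in~\cite{SS}, SLPs are in \emph{normal form}: for each letter $x$ there is one rule $T_x\to x$, and all other rules have the form $A\to BC$. (Splitting long right-hand sides and removing chain rules gives this form in linear time.) In time $\bigO(\sz(\slp))$ we discard the non-terminals that are unreachable from $S_0$, sort the others bottom-up, and compute all lengths $|\der{A}|\le\dlen$ by adding along the rules.

\section{Algorithmic Preliminaries}\label{sec:prelim}

Fix an SLP $\slp$ for $\doc$ and a DFA $M$ as in Remark~\ref{rem:end}. We first describe $\sol$ by a polynomial and then construct a circuit for it.

\subsection{Representation of Solutions by Monomials}

We use an indeterminate $z_{Y,p}$ for each marker symbol $Y$ and each position $p\ge1$. For $s\ge0$, the \emph{shift} $\sh_s$ substitutes $z_{Y,p+s}$ for every $z_{Y,p}$. It respects sums and products, and we apply it to matrices entry by entry.

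A \emph{marking} of a word $x_1\cdots x_n\in\Sigma^+$ is a word $w=Y_1x_1\cdots Y_nx_n$, where the $Y_p$ are arbitrary sets of markers and empty sets are again left out. Its monomial is
\[
\mon(w)=\prod_{p\,:\,Y_p\neq\emptyset}z_{Y_p,p}\,.
\]
Different markings of the same word have different monomials.

\begin{definition}
For a non-terminal $A$, let $W_A$ be the $(q\times q)$-matrix whose entry $W_A[i,j]$ is the sum of $\mon(w)$ over all markings $w$ of $\der{A}$ with $i\xrightarrow{w}j$.
\end{definition}

By Remark~\ref{rem:end}, the markings of $\doc$ that lead from $1$ to $f$ are exactly the words $\marked{\doc}{t}$ with $t\in\sol$. Hence
\begin{equation}\label{eq:root}
W_{S_0}[1,f]=\sum_{t\in\sol}\mon(\marked{\doc}{t})\,.
\end{equation}

\begin{lemma}\label{lem:product}
If $A\to BC$ is a rule and $s=|\der{B}|$, then $W_A=W_B\cdot\sh_s(W_C)$.
\end{lemma}

\begin{proof}
Cutting after the $s$-th letter from $\Sigma$ is a bijection between the markings $w$ of $\der{A}$ and the pairs $(u,v)$ of markings of $\der{B}$ and $\der{C}$. It satisfies $\mon(w)=\mon(u)\cdot\sh_s(\mon(v))$. Moreover, $i\xrightarrow{w}j$ holds if and only if $i\xrightarrow{u}k\xrightarrow{v}j$ for some $k$, and this $k$ is unique because $M$ is deterministic. Now sum over $k$, $u$ and $v$.
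\end{proof}

Write $W_A=E_A+P_A$, where $E_A$ consists of the constant terms of the entries. Only the marking without markers has the monomial $1$, so $E_A$ is a $0/1$-matrix. With $P'_C=\sh_s(P_C)$, Lemma~\ref{lem:product} becomes
\begin{equation}\label{eq:rec}
E_A=E_BE_C\,,\qquad P_A=P_BE_C+E_BP'_C+P_BP'_C\,.
\end{equation}

\subsection{Circuits with Shifts}

\begin{definition}
A \emph{circuit} is a sequence of gates, and an \emph{expression} is a pair $(g,s)$ of a gate $g$ and an offset $s\ge0$. A gate is either an \emph{input}, labelled by a marker symbol $Y$, or a \emph{sum} or \emph{product} with two \emph{operands}, which are expressions over earlier gates. An input has the value $\val(g)=z_{Y,1}$. A sum or product gate has the sum or product of the values of its operands as its value. Finally, $\val((g,s))=\sh_s(\val(g))$.
\end{definition}

We shift expressions by setting $\sh_r((g,s))=(g,r+s)$. An expression $e=(g,s)$ is called an input, a sum or a product according to the type of $g$. If $g$ has the operands $a$ and $b$, then the \emph{operands of $e$} are $\sh_s(a)$ and $\sh_s(b)$, and $\val(e)$ is the sum or product of their values. Thus it takes constant time to shift an expression, to obtain its operands, or to add or multiply two expressions by appending a gate.

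Circuits have no constants. Therefore \emph{the value of an expression is never zero and has no constant term}.

\begin{lemma}\label{lem:circuit}
In time $\bigO(|M|+\sz(\slp)\cdot q^3)$ we can compute all matrices $E_A$, and a circuit with an expression for each non-zero entry of each matrix $P_A$.
\end{lemma}

\begin{proof}
Zero entries are stored as null pointers. For $A=T_x$, the matrix $E_A$ is given by the $x$-transitions of $M$. The entry $P_A[i,j]$ is the sum of $z_{Y,1}$ over all marker symbols $Y$ with $i\xrightarrow{Yx}j$. After tabulating the $x$-transitions, we build these sums in one pass over the transitions $i\xrightarrow{Y}k$, each of which contributes at most one summand. Since $\Sigma$ has constant size, this takes time $\bigO(|M|+q^2)$ for all letters together.

The rules $A\to BC$ are processed bottom-up using~\eqref{eq:rec}. As $E_B$ and $E_C$ are $0/1$-matrices, an entry of $P_A$ has at most $3q$ non-zero summands. Each of them is an entry of $P_B$, a shifted entry of $P_C$, or a product of two such entries. So each rule takes time $\bigO(q^3)$.
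\end{proof}

\section{Enumeration of the Solution Set}\label{sec:enum}

We now show how to enumerate the value of an expression in an arbitrary circuit with $n$ gates.

\subsection{Default Monomials}

\begin{definition}
The \emph{default} of an expression $e$ is the monomial
\[
\dflt(e)=\begin{cases}
\val(e)&\text{if $e$ is an input,}\\
\dflt(a)&\text{if $e$ is a sum with operands $a,b$,}\\
\dflt(a)\cdot\dflt(b)&\text{if $e$ is a product with operands $a,b$.}
\end{cases}
\]
We call $e$ \emph{sum-free} if no sum can be reached from $e$ by taking operands zero or more times.
\end{definition}

By induction, $\dflt(e)$ occurs in $\val(e)$, and it equals $\val(e)$ if $e$ is sum-free. Likewise, $\dflt$ commutes with shifts.

A \emph{term} $\pi$ is a list of expressions, read as a product: $\val(\pi)$ and $\dflt(\pi)$ are the products of the values and of the defaults of its entries. A term is sum-free if all its entries are. Every entry contributes at least one factor to the default, so the length of $\pi$ satisfies
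\begin{equation}\label{eq:length}
|\pi|\le\deg\dflt(\pi)\,.
\end{equation}
To \emph{flatten} a term, we keep replacing an entry that is a product by its two operands, until only inputs and sums remain. This preserves the value, the default, and whether the term is sum-free. Each replacement makes the list one entry longer, so flattening from left to right takes time linear in the length of the result.

\begin{lemma}\label{lem:default}
After preprocessing in time $\bigO(n)$, we can test in time $\bigO(|\pi|)$ whether a given term $\pi$ is sum-free, and we can write down $\dflt(\pi)$ in time $\bigO(\deg\dflt(\pi))$.
\end{lemma}

\begin{proof}
One pass over the $n$ original gates records which of them are sum-free, which gives the test. In the same pass we store with each gate $g$ a sum-free expression $\widehat g$ of value $\dflt((g,0))$. For $e=(g,s)$ we put $\widehat e=\sh_s(\widehat g)$, so that $\val(\widehat e\,)=\dflt(e)$. If $g$ is an input, let $\widehat g=(g,0)$. If $g$ is a sum with operands $a,b$, let $\widehat g=\widehat a$. If $g$ is a product with operands $a,b$, let $\widehat g$ be the product of $\widehat a$ and $\widehat b$, for which we append one gate.

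To write down $\dflt(\pi)$, replace every entry $e$ of $\pi$ by $\widehat e$ and flatten. The result is a list of inputs whose product is $\dflt(\pi)$, so it has length $\deg\dflt(\pi)$.
\end{proof}

\subsection{The Enumeration Algorithm}

Algorithm~\ref{alg:enum} keeps a stack of terms, which is initially empty. We write $c\rho$ for the term that consists of the expression $c$ and the entries of the possibly empty term $\rho$; the order of the entries is irrelevant. Terms on the stack are not sum-free, so after flattening they have an entry that is a sum, as Line~\ref{line:pop} requires.

\begin{algorithm}[ht]
\DontPrintSemicolon
push the one-entry term $e$, unless it is sum-free\;
\textbf{output} $\dflt(e)$\;\label{line:first}
\While{the stack is not empty}{
pop a term and flatten it; write the result as $c\rho$, where $c$ is a sum with operands $a,b$\;\label{line:pop}
push each of $a\rho$ and $b\rho$ that is not sum-free\;
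\textbf{output} $\dflt(b\rho)$\;\label{line:out}
}
\textbf{output} $\eoe$\;
\caption{$\mathsf{Enum}(e)$}\label{alg:enum}
\end{algorithm}

\begin{example}
Let $e=(z_1+z_2)(z_3+z_4)$, with abbreviated names for the indeterminates. The first output is $z_1z_3$. Splitting the left sum pushes $z_1(z_3+z_4)$ and $z_2(z_3+z_4)$, and outputs $z_2z_3$. The next two rounds split these terms, push nothing, and output $z_2z_4$ and $z_1z_4$.
\end{example}

\begin{lemma}\label{lem:enum}
After the preprocessing of Lemma~\ref{lem:default}, $\mathsf{Enum}(e)$ enumerates $\val(e)$. It needs time $\bigO(\deg\mu)$ to produce an output $\mu$, and constant time to produce $\eoe$.
\end{lemma}

\begin{proof}
Let $\rest(\pi)=\val(\pi)-\dflt(\pi)$. This polynomial has non-negative coefficients, and it is zero if $\pi$ is sum-free. In Line~\ref{line:pop} we have $\val(c\rho)=\val(a\rho)+\val(b\rho)$ and $\dflt(c\rho)=\dflt(a\rho)$. Therefore
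\[
\rest(c\rho)=\rest(a\rho)+\rest(b\rho)+\dflt(b\rho)\,.
\]
Consequently, every round of the loop preserves the equation
\[
\val(e)=(\text{sum of the outputs so far})+\sum_{\pi\text{ on the stack}}\rest(\pi)\,,
\]
which holds after Line~\ref{line:first}. Each round outputs a monomial, so the number of rounds is less than the sum of the coefficients of $\val(e)$. When the loop ends, the stack is empty, and the outputs add up to $\val(e)$.

Consider a round with output $\mu=\dflt(b\rho)$. The terms $c\rho$, $a\rho$ and $b\rho$ have the same length, which is at most $\deg\mu$ by~\eqref{eq:length}. So flattening, copying and pushing take time $\bigO(\deg\mu)$, and by Lemma~\ref{lem:default} so do the two tests and Line~\ref{line:out}. The same lemma covers the first output. After the last output, only the test for the empty stack remains.
\end{proof}

\begin{theorem}\label{thm:main}
Given an SLP $\slp$ for $\doc$ and a DFA $M$ with $q$ states that represents a $(\Sigma,\vars)$-spanner, we can enumerate $\sol$ without repetitions with preprocessing $\bigO(|M|+\sz(\slp)\cdot q^3)$ and delay $\bigO(|\vars|)$. In particular, the delay is $\bigO(\dep(\slp)\cdot|\vars|)$.
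\end{theorem}

\begin{proof}
The preprocessing applies Remark~\ref{rem:end}, Lemma~\ref{lem:circuit} and then Lemma~\ref{lem:default}. The last step is linear in the size of the circuit, so the total time is as claimed.

If $E_{S_0}[1,f]=1$, we output the monomial $1$. If $P_{S_0}[1,f]\neq0$, we then run $\mathsf{Enum}$ on its expression; otherwise we output $\eoe$. By Lemma~\ref{lem:enum} and~\eqref{eq:root}, this produces $\mon(\marked{\doc}{t})$ exactly once for each $t\in\sol$, and nothing else. The sets $Y$ in the factors $z_{Y,p}$ of such a monomial are non-empty and pairwise disjoint, and there are only $2|\vars|$ markers. Hence the monomial has degree at most $2|\vars|$ and is produced in time $\bigO(|\vars|)$. We convert it to $t$ in time $\bigO(|\vars|)$ by recording the position $p$ for each marker in each $Y$.
\end{proof}

\begin{remark}
All numbers used fit into constantly many machine words. The value of an expression $(g,s)$ involves only positions greater than $s$, and every expression that we form involves only positions up to $\dlen$. So all offsets are below $\dlen$.

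For addresses, we check that the stack has polynomial size. Let $m=\deg\val(e)\le2|\vars|$. The default of each pushed term is among the outputs, so the term has at most $m$ entries by~\eqref{eq:length}. Give an entry over the $k$-th gate $g$ the weight $k\cdot\deg\val(g)$, and give a term the total weight of its entries. Flattening does not increase the weight, and replacing a sum by an operand decreases it. By induction over the rounds, the $r$-th term from the bottom has weight at most $nm-r+1$. Thus the stack holds at most $nm$ terms.
\end{remark}

\section{Conclusion}\label{sec:concl}

Enumerating a regular spanner over an SLP comes down to a matrix product and the identity $(a+b)\rho=a\rho+b\rho$. The depth of the SLP never enters the delay, since precomputed defaults let every split produce an output at once. As in~\cite{SS}, a nondeterministic automaton can be determinised first, which affects only the preprocessing and leaves the data complexity unchanged.

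Lemma~\ref{lem:enum} makes no reference to automata or grammars, and its delay is linear in each output. It may therefore also shorten other enumeration proofs that are based on circuits of unions and products.

\end{document}
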